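# Recursion Operators for Integrable Autonomous Quasilinear Third-Order Evolution Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $u_t=A(u,u_x,u_{xx})u_{xxx}+B(u,u_x,u_{xx})$ with arbitrary $A\neq0$ and $B$, and classify the equations that admit an $x$- and $t$-independent formal recursion operator. No Ansatz is made for the operator. An integrable equation either reduces to the known list of semilinear equations or belongs to one of three explicit families, two of which are parametrised by a biquadratic polynomial. These families are singled out by just two conservation laws. We construct their recursion operators and prove that they have local symmetries of arbitrarily high order.

## 1 Introduction

We call $u_t=F$ *integrable* if it admits a formal recursion operator: a series $R=\sum_{j\le n}R_jD_x^j$ of order $n\ge1$, with $x$- and $t$-independent coefficients, such that $[D_t-L,R]=0$. Here $L=F_*$ is the linearisation of $F$. Every equation with $x$- and $t$-independent Lie-Bäcklund symmetries of arbitrarily high order is integrable in this sense [2, Theorem 4].

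In this paper we classify the integrable equations
$$u_t=F=A(u,u_x,u_{xx})\,u_{xxx}+B(u,u_x,u_{xx}),\qquad A\neq0. \tag{1.1}$$
Petersson, Euler and Euler [1] took $A=1$ or $A=u^3$, a special polynomial dependence of $B$ on $u_x$ and $u_{xx}$, and recursion operators of the form
$$R[u]=R_2D_x^2+R_1D_x+R_0+\sum_jI_jD_x^{-1}\tilde I_j. \tag{1.2}$$
We remove all three restrictions.

The semilinear case was settled by Svinolupov and Sokolov [3], with full proofs in [4]. Hernández Heredero, Sokolov and Svinolupov [6] made a preliminary classification of general third-order equations. A particular quasilinear type is treated in [7], a fully nonlinear family in [8], and the Hamiltonian equations in [9]. The survey [2] divides the integrable equations $u_t=F(u,u_x,u_{xx},u_{xxx})$ into three types and records their classification as unfinished. Equation (1.1) is the first of these types. We have not compared our normal forms one by one with those of [6, 7], so individual equations may occur there. Our contribution is the complete list, the integrability test and the operators of Section 3.

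All functions are complex analytic, and we work near a generic point. We write $\mathcal F$ for the functions of finitely many of $u,u_x,\dots$; densities and fluxes lie in $\mathcal F$. We use three standard facts [2, 5].

**(F1)** If (1.1) is integrable, then $\rho=A^{-1/3}$ is conserved: $D_t\rho=D_x\sigma$. Put $ds=\rho\,dx+\sigma\,dt$. The derivations $D=\rho^{-1}D_x$ and $\mathcal D_t=D_t-\sigma D$ commute, and we write $f_s=Df$.

**(F2)** If a pseudo-differential operator $\Lambda\ne0$ satisfies $(\mathcal D_t-M)\Lambda=\Lambda(D_t-L)$, then $R\mapsto\Lambda R\Lambda^{-1}$ identifies the formal recursion operators of $L$ and $M$. If $w\in\mathcal F$ satisfies an evolution equation in $(s,t)$ with linearisation $M$, one can take $\Lambda=w_*-w_sD_x^{-1}\rho_*$.

**(F3)** If $M=D^3+m_1D+m_0$ has a formal recursion operator, then $\mathcal D_tm_1\in D\mathcal F$.

**Lemma 1.1.** *If $\rho$ is conserved, then $\rho^2=\alpha_2u_{xx}^2+\alpha_1u_{xx}+\alpha_0$ with $\alpha_j=\alpha_j(u,u_x)$.*

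*Proof.* Let a prime denote $\partial/\partial u_{xx}$. The product $F\,\delta\rho/\delta u$ is a total derivative. Subtracting $D_x[(\tfrac12Au_{xxx}^2+Bu_{xxx})\rho'']$ leaves a cubic in $u_{xxx}$ with leading coefficient $\tfrac12(A\rho'''-A'\rho'')=\tfrac14\rho^{-4}(\rho^2)'''$. This must vanish. ∎

Let $\Sigma$ be the plane with coordinates $(u,u_x)$. Along the curve $x\mapsto(u,u_x)$ we have
$$dx=\omega:=\frac{du}{u_x},\qquad \rho^2dx^2=g:=\alpha_2\,du_x^2+\alpha_1\,du_x\,\omega+\alpha_0\,\omega^2 .$$
The *rank* of (1.1) is the rank of $g$. It is two if $\alpha_1^2\ne4\alpha_0\alpha_2$, and one otherwise.

For any nonconstant function $z$ on $\Sigma$ we can write $\omega=P\,dz+d\zeta$. Then $\tilde x=x-\zeta$, $\tilde u=z$, $\tilde u_{\tilde x}=1/P$ is a contact transformation. It preserves the class (1.1), the form $g$ and integrability. We call equations related in this way *equivalent*.

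Section 2 treats rank one by the classical reciprocal transformation. Section 3 contains the main result, the classification in rank two, and gives recursion operators. Section 4 transforms two of the families to known equations, and Section 5 constructs the hierarchies. Section 6 collects the list.

## 2 Recursion operators for equations of rank one

**Proposition 2.1.** *The integrable equations (1.1) of rank one are, up to equivalence, exactly the following.*

**I)** *The image of an integrable equation*
$$\boxed{w_t=w_{sss}+f(w,w_s,w_{ss})}$$
*under $dx=r\,ds+\tilde r\,dt$, $u=w$. Here $r(w,w_s)$ is a conserved density with flux $\tilde r$, and $r\ne w_s\,\partial r/\partial w_s$.*

**II)** *The image under $x=w$, $u=s$ of an equation*
$$\boxed{w_t=w_{sss}+f(s,w_s,w_{ss})}$$
*that has a formal recursion operator with coefficients independent of $w$ and $t$.*

*Proof.* We have $g=\lambda^2$ for a one-form $\lambda$. After an equivalence, $\lambda=du/\nu(u,u_x)$, that is, $\rho=u_x/\nu$.

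Suppose that $\nu$ depends on $u_x$. Then $w=u$ and $w_s=\nu$ are coordinates on $\Sigma$, and $w_t=F-\sigma\nu$ is a third-order equation in $(s,t)$ with leading coefficient 1. It has the conserved density $r=1/\rho$. This is Case I, and the construction is reversible.

Otherwise a change of $u$ gives $\nu=1$, so $A=u_x^{-3}$. The hodograph transformation gives Case II.

In both cases the recursion operators correspond by conjugation, as in (F2). ∎

Up to point transformations, the semilinear equations that occur here are among the fourteen listed in [4, Theorem 1].

**Example 2.1.** The equation $w_t=w_{sss}-\frac12w_s^3+3\sinh w\,(c_1\cosh w+c_2\sinh w)w_s$ is integrable [1, Example 2.4] and has the density $r=\sinh w$. Taking $\sinh w$ as the new $u$, we obtain
$$u_t=u^2D_x\Big(uu_{xx}+\frac{2-u^2}{2(u^2+1)}u_x^2+c_1\frac{(u^2+1)^{3/2}}{u}+c_2u^2\Big).$$
This equation lies in the class $A=u^3$ of [1], but it is neither of the two equations of Proposition 3.1 there.

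## 3 Recursion operators for equations of rank two

**Proposition 3.1.** *For an equation (1.1) of rank two, the following are equivalent:*

*(a) it is integrable;*

*(b) it has $x$- and $t$-independent Lie-Bäcklund symmetries of arbitrarily high order;*

*(c) $\rho$ and the density $m_1$ in (3.12) are conserved;*

*(d) it is equivalent to one of the following equations.*

**I)** *The equation*
$$\boxed{u_t=\sqrt{\frac{u_x}{y_x}}\left[\frac\ell2\Big(\frac{u_{xx}}{u_x}-\frac{y_{xx}}{y_x}\Big)+\ell_y\,y_x-\ell_u\,u_x\right]+c_1u_x,\qquad \frac2{u_x}=\int\frac{\ell\,dy}{N^{3/2}}} \tag{3.1}$$
*where the second relation defines $y=y(u,u_x)$. Here $N(y,u)\neq0$ is a polynomial of degree at most two in each variable, and $\ell(y,u)\ne0$ is a polynomial of degree at most one in each variable.*

**II)** *Equation (3.1) with $N$ as in Case I and $\ell=c\,N^{3/2}(\log N)_{yu}\neq0$.*

**III)** *The equation*
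$$\boxed{u_t=b\,D_x\Big(\frac1\kappa\Big)+u_x\Big(b'\kappa+\frac{b\Theta'-b'\Theta}{\kappa}\Big)+c_1u_x+c_2,\qquad \kappa^2=\frac{w_x}{u_x}-\Theta} \tag{3.2}$$
*where $2/u_x=\int b\,dw$ defines $w=w(u_x)$, and the functions $b(w)\neq0$ and $\Theta(w)$ satisfy*
$$b''=\mu^2b,\qquad(\partial_w^2-\mu^2)(\partial_w^2-4\mu^2)\Theta'=0. \tag{3.3}$$

Here $c,c_1,c_2,\mu$ are constants. Different antiderivatives give equivalent equations.

The implications (b)⇒(a)⇒(c) follow from [2, Theorem 4] and (F1)–(F3). We prove (c)⇒(d) in Subsections 3.1–3.3, (d)⇒(a) in Subsection 3.4 and Section 4, and (d)⇒(b) in Section 5.

### 3.1 The equation as a flow of curves

We regard (1.1) as a flow of curves in $(\Sigma,g)$, in the spirit of [10], and use the frame of Guillemin and Kazhdan [11].

Choose null coordinates, so that $g=dy\,dz/N(y,z)$, and put $n=\sqrt N$. The unit tangent of the curve is $y_s=ne^\theta$, $z_s=ne^{-\theta}$. On the space $S$ with coordinates $(y,z,\theta)$ define
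$$V=\partial_\theta,\quad E=e^\theta(n\partial_y+n_y\partial_\theta),\quad \bar E=e^{-\theta}(n\partial_z-n_z\partial_\theta),\quad X=E+\bar E,\quad Y=E-\bar E .$$
Then
$$[V,E]=E,\qquad[V,\bar E]=-\bar E,\qquad[E,\bar E]=KV,\qquad K=-N(\log N)_{yz}. \tag{3.4}$$

A function has *weight* $j$ if $Vf=jf$. Weight zero means a function on $\Sigma$, and on such functions we put $\Delta=E\bar E=\bar EE$. A bar denotes the *mirror image* under $y\leftrightarrow z$, $\theta\to-\theta$. The equations for $E$ below are always taken together with their mirror images.

On functions on $S$ we have $D=X+vV$, where
$$v=\tfrac12D\log\frac{y_s}{z_s}-\frac{N_yy_s-N_zz_s}{2N}=-\frac{z_{ss}}{z_s}+\frac{N_z}Nz_s . \tag{3.5}$$
The elements of $\mathcal F$ are the functions of $y,z,\theta$ and $v_j=D^jv$.

Let $\delta_\phi$ be the variation that acts on $\Sigma$ as $\phi Y$ and whose commutator with $D$ is a multiple of $D$. By (3.4),
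$$\delta_\phi=\phi Y+\phi_sV\ \text{ on }S,\qquad\delta_\phi v=\phi_{ss}-(v^2+2K)\phi,\qquad[D,\delta_\phi]=v\phi\,D. \tag{3.6}$$

Put $b=d\omega(Y,X)\neq0$, so that $d\omega=b\,dy\wedge dz/(2N)$. Evaluating $d\omega$ shows that a variation $\eta$ of $u$ has the normal component
$$\phi=\Lambda\eta:=-b^{-1}D(\eta/u_x).$$
Let $\Phi=\Lambda F$. The commutator $[\delta_\Phi,\delta_\phi]$ has the normal component $\delta_\Phi\phi-\delta_\phi\Phi$. Hence, if $\mathcal D_t=\delta_\Phi+\tau D$, then (F2) applies to $\Lambda$ with
$$M\phi=\delta_\phi\Phi+\tau\phi_s .$$
Since $F$ is affine in $v$ and $L$ has the leading term $D^3$, we have $F=-u_x(bv+\beta)$ with $\beta$ a function on $S$.

### 3.2 The two conservation laws

Define $a$, of weight 2, by
$$E^2b=2ab, \tag{3.7}$$
and put $T=a+\bar a$ and $\psi=2(a-\bar a)$.

**Lemma 3.2.** *The density $\rho$ is conserved if and only if there are functions $\beta_0,k,h$ on $\Sigma$ such that*
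$$F=u_x(Yb-bv-\beta_0),\qquad d\beta_0=b\,dk,\qquad E^2k=0, \tag{3.8}$$
$$Ea=0,\qquad\bar Ea=-Eh. \tag{3.9}$$

*Proof.* By (3.6), $\rho$ is conserved exactly when $v\Phi=-D\tau$ for some $\tau\in\mathcal F$. We have $b\Phi=bv_1+v(Xb+V\beta)+X\beta$. So $\tau=H-\frac12v^2$ with $H$ a function on $S$, and
$$V\beta=-Xb,\qquad b\,VH=-X\beta,\qquad XH=0 .$$
The first two equations give $\beta=\beta_0-Yb$ and $H=T+h-Y\beta_0/b$. The odd weights of $XH=0$ are (3.9). Its weight zero part says that $d\beta_0/b$ is closed, hence equal to some $dk$. Its weight two part is $E^2k=0$. ∎

**Lemma 3.3.** *Assume (3.9). Let $w$ be a nonconstant function on $\Sigma$ with $E^2w=0$ and $b=b(w)$. Then $\Theta=Ew\,\bar Ew$ is a function of $w$, and for some constant $\mu$*
$$\Delta w=\Theta',\quad K=\Theta'',\quad b''=\mu^2b,\quad a=\tfrac12\mu^2(Ew)^2,\quad h=-\mu^2\Theta+\text{const}. \tag{3.10}$$
*If $k$ is a constant multiple of $w$, the equation is equivalent to (3.2).*

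*Proof.* We may assume $Ew\ne0$. From $E\Theta=\Delta w\,Ew$ and its mirror image we get $d\Theta=\Delta w\,dw$. From (3.4) we get $E\Delta w=K\,Ew$. Next, $a=\frac{b''}{2b}(Ew)^2$, so $Ea=0$ makes $b''/b$ a constant $\mu^2$. Then $\bar Ea=\mu^2E\Theta$, which gives $h$.

Since $Ez_s=0$, the product $z_sEw$ depends on $z$ only. We normalise it to 1 and put $\kappa=Ew$. Then
$$w_s=\kappa+\Theta/\kappa,\qquad Yw=\kappa-\Theta/\kappa,\qquad\kappa_s=\Theta'+v\kappa,\qquad g=dz\,(dw-\Theta\,dz).$$
Up to an exact form, $\omega=P(w)\,dz$ with $2P'=b$. Taking $u=z$ turns (3.8) into (3.2), where $\beta_0$ contributes $c_1u_x+c_2$. ∎

Conversely, for any $\Theta$ this metric has $Ew=1/z_s$ and $\bar Ew=\Theta z_s$, hence $E^2w=\bar E^2w=0$.

If $k$ is constant, $\beta_0$ only adds $c_1u_x$ to $F$. Otherwise $b$ is a function of $k$, and Lemma 3.3 applies with $w=k$. In that case $F,b,K,h,a,v$ do not depend on $u$. In neither case does $\beta_0$ affect $M$ or the $\mathcal D_t$-derivatives of these functions. We therefore compute with
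$$\Phi=v_1-\psi,\qquad\tau=T+h-\tfrac12v^2 .$$

Equations (3.4) and (3.9) give
$$\begin{gathered}VT=\psi,\quad V\psi=4T,\quad XT=-Xh,\quad YT=Yh,\quad X\psi=-2Yh,\quad Y\psi=2Xh,\\ E^2h=-2Ka,\qquad E\Delta h=3K\,Eh-2a\,\bar EK .\end{gathered} \tag{3.11}$$
Put $J=K+4h$ and $W=9h-2J-3T$. From (3.6) and (3.11) we obtain $M=D^3+m_1D+m_0$ with
$$m_1=W-\tfrac32v^2,\qquad m_0=-3vv_1+X(6h-2J). \tag{3.12}$$

**Lemma 3.4.** *The density $m_1$ is conserved if and only if*
$$E^3J=2a\,EJ,\qquad dJ\wedge dh=0. \tag{3.13}$$

*Proof.* By (3.6) and (3.11),
$$\mathcal D_tv=v_3+m_1v_1+6vXh-3v^2\psi,$$
$$\mathcal D_tW=\Phi\,Y(6h-2J)-3\psi\Phi_s+\tau W_s,\qquad W_s=X(12h-2J)-3v\psi .$$
Hence $\mathcal D_tm_1=D\Xi+v\Pi_1+\Pi_0$, where
$$\Xi=-3vv_2+\tfrac32v_1^2+\tfrac98v^4+(6T-\tfrac32W)v^2-3\psi\Phi-2vYJ,$$
$$\Pi_1=2XYJ-3\psi(h+5T),\qquad\Pi_0=(T+h)X(12h-2J)+2\psi YJ .$$
So $m_1$ is conserved exactly when $VG=\Pi_1$ and $XG=\Pi_0$ for a function $G$ on $S$. The first equation gives
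$$G=G_4+G_2+G_0+\bar G_2+\bar G_4,\qquad G_4=-\tfrac{15}2a^2,\qquad G_2=E^2J-3ha,$$
with $G_0$ of weight zero.

In the second equation, the weight five part is trivial. The weight three part is
$$E^3J+12aEh=12aEh+2aEJ,$$
which is the first condition in (3.13). Since $\bar EE^2J=E\Delta J-K\,EJ$, the weight one part is
$$EG_0=-E\Delta J+(J-6h)EJ+9hEh+15a\bar Eh-6a\bar EJ .$$
We eliminate $a\bar EJ$ by the last formula in (3.11) and use $a\bar Eh=-E(a\bar a)$. The equation and its mirror image become
$$G_0=3\Delta h-\Delta J+\tfrac12J^2-6hJ+\tfrac{45}2h^2+9a\bar a+f,\qquad df=-3J\,dh. \tag{3.14}$$
Such an $f$ exists exactly when $dJ\wedge dh=0$. ∎

We need one more identity. Put
$$\Gamma=3(b\,\Delta b-Eb\,\bar Eb)+(2h-K)b^2 .$$
From (3.7) and (3.9) we get $E\Delta b=2a\bar Eb-2bEh+K\,Eb$. Therefore
$$d\Gamma=Jb\,db-b^2dJ,\qquad\text{and hence}\qquad dJ\wedge db=0. \tag{3.15}$$

### 3.3 Solution of the conditions

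Put $Q=N_y^2-2NN_{yy}=-4n^3n_{yy}$.

**Lemma 3.5.** *Let $c\ne0$ be a constant. Then (3.9) holds with $K+ch$ constant if and only if, in suitable null coordinates, $N$ is biquadratic and $a=Q/(2c\,z_s^2)$.*

*Proof.* The equation $Ea=0$ means $a=\alpha(z)/z_s^2$. Then $\bar Ea=-Eh$ reads $h_y=-N(\alpha/N^2)_z$. Direct differentiation gives $K_y=\frac12N(Q/N^2)_z$.

So $(K+ch)_y=0$ exactly when $(Q-2c\alpha)/N^2$ depends on $y$ only, that is,
$$n_{yy}+\tfrac c2\,\alpha\,n^{-3}=\pi(y)\,n$$
for some function $\pi$. Choose $p(y)\ne0$ with $p''=\pi p$. The change $d\tilde y=dy/p^2$ replaces $n$ by $n/p$ and $\pi$ by $0$. Then $Q=2c\alpha(z)$, so $0=Q_y=-2NN_{yyy}$. The mirror argument changes $z$ and preserves this relation. The converse follows from the same formulas. ∎

Write $b=\ell/n$ and take $u=z$, so that $2/u_x=\int\ell N^{-3/2}dy$. By (3.5), equation (3.8) with constant $k$ is precisely (3.1). Also
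$$z_s^2E^2b=n^3\ell_{yy}+\tfrac14Qb. \tag{3.16}$$

Now assume (c). Whenever Lemma 3.3 applies, the first condition in (3.13) reads $J'''=\mu^2J'$ with $J=\Theta''-4\mu^2\Theta+\text{const}$. This is (3.3), so we are in Case III. We may therefore assume that $k$ is constant.

**The function $J$ is constant.** Apply Lemma 3.5 with $c=4$. By (3.16), equation (3.7) becomes $\ell_{yy}=\ell_{zz}=0$. This is Case I.

**The function $J$ is not constant.** By (3.13) and (3.15), $h$, $K$ and $b$ are functions of $J$. Eliminating $a$ between (3.7) and $E^2h=-2Ka$ gives
$$(bh'+Kb')E^2J+(bh''+Kb'')(EJ)^2=0. \tag{3.17}$$

Suppose that $bh'+Kb'\not\equiv0$. A nonconstant solution $w(J)$ of $(bh'+Kb')w''=(bh''+Kb'')w'$ satisfies $E^2w=\bar E^2w=0$. So Lemma 3.3 applies.

Suppose instead that $bh'+Kb'\equiv0$. Then (3.17) gives $bh''+Kb''=0$. Differentiating the first relation, we find $b'(h+K)'=0$. There are two possibilities.

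1. *$b'\ne0$.* Then $K+h$ is constant and $Kb'=bK'$, so $b$ is a constant multiple of $K$. Lemma 3.5 with $c=1$ gives Case II.

2. *$b$ is constant.* Then $a=\bar a=0$, $h$ is constant, $K$ is not constant, and $E^3K=0$. The functions $a^*=E^2K$ and $h^*=\frac12K^2-\Delta K$ satisfy (3.9), so (3.11) holds for them. Substituting $E\Delta h^*=3K\,Eh^*-2a^*\bar EK$ and its mirror image into $[E,\bar E]\Delta h^*=0$ gives $5\,dK\wedge dh^*=0$. Thus $h^*$ is a function of $K$, and $E^2h^*=-2Ka^*$ becomes
$$\big((h^*)'+2K\big)E^2K+(h^*)''(EK)^2=0 .$$
If the first coefficient vanished identically, then $(h^*)''=-2$ and $K$ would be constant. So we obtain $w(K)$ with $E^2w=\bar E^2w=0$ as before, and Lemma 3.3 applies.

This proves (c)⇒(d).

Conversely, Lemmas 3.3 and 3.5 and formula (3.16) show that Cases I–III satisfy (3.7)–(3.9). In Case II, (3.7) follows from $E^2h=-2Ka$ and $b\propto K$. From now on we fix the additive constant in $h$ by
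$$h=-\tfrac14K\ \ \text{(Case I)},\qquad h=-K\ \ \text{(Case II)},\qquad h=-\mu^2\Theta\ \ \text{(Case III)}.$$

### 3.4 The recursion operators

**Proposition 3.6.** *The equations of Cases I and III admit the recursion operator*
$$\boxed{R[u]=u_x\Big(b^2Db^{-2}D+\sum_{j=1}^3\varphi_j\Big[\frac{r_j}b-D_x^{-1}\circ\Big(\frac{r_j}b\Big)_x\Big]\Big)\frac1{u_x}} \tag{3.18}$$
*which is of the form (1.2). Here*
$$\varphi_1=Yb-bv,\quad r_1=v,\qquad\varphi_2=-\frac4{3u_x},\quad r_2=J',$$
$$\varphi_3=1,\quad r_3=2\Delta b+\big(6h-\tfrac43J\big)b+\frac{4J'}{3u_x}.$$
*In Case III, $J'=dJ/dw$. In Case I, $J=J'=0$.*

*Proof.* Put $q_1=-\Phi$ and $q_2=-\frac23w_s$, omitting $j=2$ in Case I. We show that
$$R=D^2+\tfrac23m_1+\sum_{j=1}^2q_jD^{-1}r_j$$
commutes with $\mathcal D_t-M$. We have
$$[M,qD^{-1}r]=M(q)D^{-1}r-qD^{-1}M^\dagger(r)+3(qr)_sD+3(q_sr)_s. \tag{3.19}$$
Comparing coefficients, it suffices to check the following conditions, which are those of the 2-constrained KP hierarchy [12]:

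1. $\mathcal D_tq_j=Mq_j$ and $\mathcal D_tr_j=-M^\dagger r_j$;
2. $m_0=\frac12Dm_1+\frac32\sum q_jr_j$;
3. $\mathcal D_tm_1=D\Xi^*$, where $\Xi^*=\frac14D^2m_1+\frac12m_1^2+\frac94\sum(r_jDq_j-q_jDr_j)$.

*Condition 1.* Up to constant factors, $q_1$ and $q_2$ are the normal components of the flow and of the translation in $u$. The function $v$ is the variational derivative of the conserved length. By (3.3), $J'$ satisfies (3.7), so $J'\Phi=D(J'v-YJ')$. Hence $J'$ is the variational derivative of a conserved one-form on $\Sigma$.

*Condition 2.* This follows from (3.12) and the formula for $W_s$.

*Condition 3.* Use $w_{ss}=2\Theta'+vYw$, $X^2h=2\Delta h-2KT$ and
$$D^2m_1=-3v_1^2-3vv_2-3v_1\psi-12v^2T+vY(18h-2J)+X^2(12h-2J).$$
This gives $\Xi^*=\Xi+G^*$ with
$$G^*=\tfrac12W^2-3\psi^2-6KT+6\Delta h+J''w_s^2-4\Theta'J' .$$
The components of $G^*$ of weights 4 and 2 are $G_4$ and $G_2$. By (3.14), the weight zero components differ by
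$$3(\Delta h+8a\bar a+6h^2)+\tfrac32J^2-12hJ+3(\Theta J''-\Theta'J')-f .$$
By (3.11), $E(\Delta h+8a\bar a+6h^2)=3J\,Eh-2a\bar EJ$. In Case III, $2a\bar EJ=\mu^2\Theta\,EJ$ and $J'''=\mu^2J'$. So $E$ maps the difference to $3(J-4h-K)EJ=0$, and so does $\bar E$. Thus $G^*-G$ is constant, and Condition 3 holds.

Finally, $R[u]=\Lambda^{-1}R\Lambda$. Since $D\varphi_j=bq_j$ for $j=1,2$ and $b_{ss}=2Tb+2\Delta b+vYb$, integration by parts gives
$$D^{-1}bR=bD-b_s+\sum_{j=1}^3\varphi_jD^{-1}r_j .$$
Composing with $b^{-1}D$ and conjugating by $u_x$ yields (3.18). ∎

**Example 3.1.** In Case III take $\Theta=0$, $b=-2e^{-w}$ and $c_1=c_2=0$. Then $w=\log u_x$, and (3.2) is
$$u_t=u_{xx}^{-3/2}u_{xxx}.$$

**Example 3.2.** In Case I with $Q\ne0$, the function $y$ is a root of the quadratic equation
$$Q^2N=u_x^2\,(2N\ell_y-\ell N_y)^2 .$$
In Case II with $c=2$, it is a root of $N=u_xN_u$. These equations (3.1) are therefore algebraic.

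## 4 Transformations between equations

In Case II we have $\mathcal D_tz=(\tau-\Phi)z_s$, where $\tau-\Phi=-v_1-\frac12v^2+3a-\bar a+h$. By (3.5),
$$-v_1-\tfrac12v^2=\frac{z_{sss}}{z_s}-\frac32\frac{z_{ss}^2}{z_s^2}+K+\frac{\bar Q}{2y_s^2}.$$
Since $h=-K$, $a=Q/(2z_s^2)$ and $\bar a=\bar Q/(2y_s^2)$, the function $z=u$ satisfies
$$\boxed{z_t=z_{sss}-\frac32\frac{z_{ss}^2}{z_s}+\frac32\frac{Q(z)}{z_s}} \tag{4.1}$$
with $\deg Q\le4$. This is the Krichever–Novikov equation. The relation $y_sz_s=N(y,z)$ is Adler's Bäcklund transformation for it [13].

Equation (4.1) has a fourth-order recursion operator $R_{KN}$ and conserved densities of arbitrarily high order [2, 14]. By (F2), Case II admits the recursion operator
$$R[u]=\Lambda_0^{-1}R_{KN}\Lambda_0,\qquad\Lambda_0=1-z_sD_x^{-1}\rho_* . \tag{4.2}$$
This completes the proof of (d)⇒(a).

Although it is not needed for the proof, we note that in Case III the formula $\mathcal D_tw=\Phi Yw+\tau w_s$ gives
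$$w_t=w_{sss}-\frac32\,\frac{w_s(w_{ss}-2\Theta')^2}{w_s^2-4\Theta}-2\Theta''w_s-\frac{\mu^2}2w_s(w_s^2-4\Theta).$$
This is the Calogero–Degasperis equation [4, (2.25)], for $w$ if $\mu=0$ and for $e^{\mu w}$ otherwise.

## 5 The hierarchies of symmetries

We prove (d)⇒(b) by constructing an operator that maps conserved densities to symmetries, in the manner of [14].

**Conserved densities.** In Case II we use those of (4.1). A density that is nonlinear in its highest derivative $z_j$, $j\ge2$, stays nonlinear in $v_{j-2}$ by (3.5).

In Cases I and III we use $\operatorname{res}R^{j+1/2}$ for $j\ge1$. Give $D$ degree 1, $v_i$ degree $i+1$, and functions on $S$ degree 0. The part of $R$ of top degree is $D^2-v^2-v_1D^{-1}v$. Modulo $D\mathcal F$, the part of the residue of top degree that is quadratic in $v$ is $-(j+\frac12)vv_{2j}$. All other terms have lower degree or more factors, so they reduce to order less than $j$. The density is thus equivalent to $\pm(j+\frac12)v_j^2$ plus terms of lower order.

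**The linearised equation.** Put $\chi=-\eta/(bu_x)$ and $l=b_s/b$, so that $\phi=(D+l)\chi$. The linearised equation becomes $\mathcal D_t\chi=\hat M\chi$ with $\hat M=D^3+\hat m_1D+\hat m_0$. Comparing coefficients in $(\mathcal D_t-M)(D+l)=(D+l)(\mathcal D_t-\hat M)$ gives
$$\hat m_1=m_1+3l_s,\qquad\hat m_0=m_0-Dm_1-3ll_s .$$
Using (3.12) and the formula for $b_{ss}$, we find
$$D\hat m_1-\hat m_0=\tfrac32D\Big(\frac{4\Gamma}{3b^2}-\chi_0^2\Big),\qquad\chi_0=v-\frac{Yb}b. \tag{5.1}$$

By (3.15), $\Gamma$ is constant in Case I, where $J=0$, and in Case II, where $J\propto b$. In Case III,
$$\Gamma'=b\,(Jb'-J'b),\qquad(Jb'-J'b)'=b\,(\mu^2J-J''),$$
and $\mu^2J-J''$ is constant. Since $b=2P'$, the function $\Gamma$ is a polynomial of degree at most two in $P=1/u_x$.

In every case, therefore,
$$\frac{4\Gamma}{3b^2}-\chi_0^2=\sum_{i,j}c_{ij}\chi_i\chi_j$$
with a constant symmetric matrix $(c_{ij})$. Here $\chi_1=1/b$, and $\chi_2=P/b$ occurs only in Case III. The $\chi_i$ are symmetries: they correspond to the flow itself and to the translations in $x$ and $u$.

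**The operator.** Define
$$\mathcal H=D+\sum_{i,j}c_{ij}\chi_iD^{-1}\chi_j .$$
With $e=\hat m_0-D\hat m_1$ we have $\hat MD+D\hat M^\dagger=2eD+e_s$. As in (3.19), the nonlocal terms contribute the differential operator $3C_sD+\frac32C_{ss}$, where $C=\sum c_{ij}\chi_i\chi_j$. By (5.1) these two operators cancel, so
$$\mathcal D_t\mathcal H=\hat M\mathcal H+\mathcal H\hat M^\dagger .$$

Let $\gamma$ be the variational derivative, with respect to $\chi$, of one of the densities above. Each flow $\chi_i$ conserves that density, so $\chi_i\gamma\in D\mathcal F$ and hence $\mathcal H\gamma\in\mathcal F$. Since $\mathcal D_t\gamma=-\hat M^\dagger\gamma$, the function $(\mathcal D_t-\hat M)\mathcal H\gamma$ is a constant linear combination of the $\chi_i$, arising from the constants of integration.

There are at most three $\chi_i$. So any four functions $\mathcal H\gamma$ of distinct orders have a nontrivial linear combination that is a symmetry. These orders are unbounded, which proves (b) and completes the proof of Proposition 3.1. ∎

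## 6 Conclusion

We have classified the integrable equations (1.1) without any assumption on the form of $A$, $B$ or the recursion operator. Up to equivalence they are the following.

**Rank one:**
- the reciprocal and hodograph images of the semilinear equations of [3, 4], as described in Proposition 2.1.

**Rank two:**
- equation (3.1) with $N$ biquadratic and $\ell$ bilinear, with the recursion operator (3.18);
- equation (3.1) with $N$ biquadratic and $\ell=cN^{3/2}(\log N)_{yu}$, with the recursion operator (4.2);
- equation (3.2) subject to (3.3), with the recursion operator (3.18).

The rank two families overlap for special values of the parameters. Equations or recursion operators that depend explicitly on $x$ or $t$, and the two fully nonlinear types in [2], are not treated here.
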